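\documentclass[10pt]{amsart}

\title[Hodge integrals in FJRW theory via graded modules]{Hodge integrals in FJRW theory \\ via graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks[3]

\newcommand{\grj}{\mathfrak{j}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rR}{\mathfrak{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\cvirPV}{c_{\mathrm{vir}}^{\mathrm{PV}}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

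\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
We give an elementary proof of Gu\'er\'e's formula for the product of Polishchuk and Vaintrob's virtual class with the top Chern class of the Hodge bundle.
The two sides of the formula are two evaluations of a single identity between classes of graded modules.
The proof works in the Chow ring, in every genus, for Fermat, chain, and loop polynomials, and with broad states.
For loop polynomials, we also show that the Hodge bundle has to be twisted on some components of the moduli space.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
In the early nineties, Witten \cite{Witten} proposed a substitute for a top Chern class on the moduli space of $r$-spin curves.
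Fan, Jarvis, and Ruan \cite{FJRW} extended it to every Landau--Ginzburg orbifold $(W,G)$, and Polishchuk and Vaintrob \cite{PV} gave an algebraic construction of such a virtual class.
When the universal line bundles have no sections on any fiber, it is the top Chern class of a vector bundle. Otherwise it is hard to compute.

For chain polynomials, Gu\'er\'e expressed the genus-zero virtual class as a limit of characteristic classes \cite{Guere1}.
In \cite{Guere2}, he did the same in every genus for its product with the top Chern class of the Hodge bundle $\EE$.
Here is the simplest form of his result; the general one is Theorem \ref{main}.

\begin{thm}[Gu\'er\'e]\label{main0}
Let $W=x_1^{a_1}x_2+\dotsb+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N+1}$ and let $G$ be an admissible group.
Let $\cL_1,\dotsc,\cL_N$ be the universal line bundles and $\pi$ the projection of the universal curve to the moduli space of genus-$g$ $(W,G)$-spin curves with given narrow monodromies.
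In the Chow ring of this space, we have
\begin{equation*}
\ctop(\EE^\vee) ~ \cvirPV = \lim_{t \to 1} \prod_{j=1}^N \fc_{t_j}(-R^\bullet\pi_*\cL_j) \cdot \fc_{t_{N+1}}(\EE^\vee),
\end{equation*}
where $t_1=t$, $t_{j+1}=t_j^{-a_j}$ for $j<N$, $t_{N+1}=t_N^{-a_N-1}$, and $\fc_t$ is the class \eqref{defct}.
\end{thm}

We know of two proofs, both due to Gu\'er\'e.
Each of them extends a power map $x_N \mapsto x_N^{m}$ from global sections of $\cL_N$ to a resolution of $R^\bullet\pi_*\cL_N$, and inserts it into the differential of the two-periodic complex defining the virtual class.
The proof in \cite{Guere2} then compares two spectral sequences and applies the theory of recursive complexes of \cite[Section 3]{Guere1}.
The shorter proof in \cite{Guere3}, written for chain polynomials after a suggestion of Polishchuk, passes to the localized Chern character of a two-periodic complex through a comparison result of Chiodo \cite{ChiodoJAG}.
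It uses the homotopy invariance of this character, its equivariant version, the localization theorem \cite{EG}, and at last a comparison of $\fc_t$ with the equivariant Euler class.

The proof in this paper needs none of these tools, because we take cohomology \emph{before} bringing in the Hodge bundle.
We multiply the last monomial of $W$ by a variable $s$, which makes the two-periodic complex graded.
Its cohomology $\xi$ lives, scheme-theoretically, on the space of global sections, where $x_N^m$ is already a differential form, so that nothing has to be extended.
The ordinary Koszul complex of this form gives
\begin{equation*}
\Lambda_{-1}\EE \cdot \xi = P(t) \cdot \bigl[\cO[s]\bigr]
\end{equation*}
for some Laurent polynomial $P$ with coefficients in K-theory.
Setting $s=1$ identifies $P(1)$ with the left-hand side of the theorem, and restricting to the origin identifies $P(t)$ with the expression under the limit.

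The closest earlier argument is that of \cite{Guere3}, and ours can be seen as an elementary K-theoretic relative of it.
The grading, the section $x_N^m$, and the idea of switching off the last monomial come from \cite{Guere1,Guere2,Guere3}; equivariant families over the affine line are used in Gromov--Witten theory in \cite{Guere4}.
Our three lemmas are known, and we include their proofs.
From \cite{PV,Guere1} we only use the construction of the virtual class.

\begin{rem}
The general statement of \cite[Section 2.1]{Guere2} needs two corrections, neither of which affects Theorem \ref{main0}.
First, its exponents $r_j$ must count crossed markings rather than broad ones.
Second, for a loop polynomial with a non-minimal group, the relation $\cL_N^{\otimes d/w_N} \simeq \omega_{\log}$ on which its proof rests can fail on some components.
We prove the formula there with a twisted Hodge bundle, and we show that the untwisted formula is false in genus two.
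\end{rem}

\noindent
\textbf{Structure of the paper.}
Section \ref{section1} fixes notations and recalls the definition of the virtual class.
Section \ref{section2} contains the statement, its proof in Section \ref{sectionproof}, and two examples justifying the corrections above.


\section{Quantum singularity theory}\label{section1}

\subsection{Conventions and notations}
The ground field is $\CC$ and Chow rings have rational coefficients.
Our base $S$ is a smooth proper Deligne--Mumford stack with projective coarse space.
On such a stack, every coherent sheaf has a finite resolution by vector bundles \cite[Theorem 4.4 and Proposition 5.1]{Kresch}, hence a class in $K^0(S)$.

Graded means $\ZZ$-graded.
For a graded $\cO_S$-algebra $R$ of finite type, an \emph{$R$-module} is always graded, quasi-coherent, and of finite type, and $\GG(R)$ is the Grothendieck group of these modules.
It is a module over $K^0(S)[t^{\pm 1}]$, where $t$ raises degrees by one.
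For a graded vector bundle $V$ on $S$, we set
\begin{equation*}
\Lambda_{-1}V := \sum_{q \geq 0} (-1)^q [\Lambda^q V] \in K^0(S)[t^{\pm 1}].
\end{equation*}
A section $u$ of $R \otimes V$ defines the ideal $(u) \subset R$ generated by its local coefficients.

Gu\'er\'e's multiplicative class $\fc_t \colon K^0(S) \to A^*(S) \otimes \QQ(t)$ is
\begin{equation}\label{defct}
\begin{split}
\fc_t(V) & := (1-t)^{\Ch_0(V)} \exp\biggl(-\sum_{l \geq 1} s_l(t) \Ch_l(V)\biggr), \\
s_l(t) & := \frac{B_l(0)}{l} + (-1)^l \sum_{k=1}^l (k-1)! \left(\frac{t}{1-t}\right)^k \gamma(l,k),
\end{split}
\end{equation}
where $B_l(x)$ is the Bernoulli polynomial and $\sum_l \gamma(l,k) z^l/l! = (e^z-1)^k/k!$.

\begin{lem}\label{lemct}
Let $V$ be a vector bundle and place $V^\vee$ in degree $k \neq 0$.
Then $\fc_{t^k}(V) = \Ch(\Lambda_{-1}V^\vee) \, \Td(V)$, and the value of this class at $t=1$ is $\ctop(V)$.
\end{lem}

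\begin{proof}
By the splitting principle, we can take for $V$ a line bundle with first Chern class $z$. We can also take $k=1$.
Expanding the logarithms, we get
\begin{equation*}
-\sum_{l \geq 1} s_l(t) \frac{z^l}{l!} = \log \frac{z}{1-e^{-z}} + \log\left(1-\frac{t}{1-t}(e^{-z}-1)\right).
\end{equation*}
Hence $\fc_t(V) = (1-te^{-z}) \, z/(1-e^{-z})$.
\end{proof}

\subsection{Landau--Ginzburg orbifold}
We consider $W=M_1+\dotsb+M_N$, where $M_j=x_j^{a_j}x_{j+1}$ for $j<N$ and
\begin{equation*}
M_N = x_N^{a_N+1} \quad \textrm{(Fermat or chain)}, \qquad M_N = x_N^{a_N}x_1 \quad \textrm{(loop)}.
\end{equation*}
Its matrix of exponents is invertible, and $W$ is quasi-homogeneous of degree $d$ for coprime positive weights $w_1,\dotsc,w_N$.
As in \cite[Section 1.2]{Guere1}, we assume that $x_N^2$ divides $M_N$; the remaining case is covered by Remark \ref{aone}.
We fix an admissible group $G$, that is, a subgroup of the group $\Aut(W)$ of diagonal symmetries which contains $\grj := \mathrm{diag}(e^{2\pi\mathrm{i} w_j/d})_j$.

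Given $\gamma(1),\dotsc,\gamma(n) \in G$, let $S$ be the moduli space of genus-$g$ $(W,G)$-spin curves with monodromy $\gamma(i)$ at the marking $\sigma_i$, see \cite[Section 2]{FJRW}.
Its universal curve $\pi \colon \cC \to S$ carries line bundles $\cL_1,\dotsc,\cL_N$ with
\begin{equation*}
M_k(\cL_1,\dotsc,\cL_N) \simeq \omega_{\log} := \omega(\sigma_1+\dotsb+\sigma_n) \quad \textrm{for all } k.
\end{equation*}
Inverting the matrix of exponents, we see that
\begin{equation}\label{torsion}
\cL_j^{\otimes d} \otimes \omega_{\log}^{\otimes -w_j} \textrm{ is a torsion line bundle.}
\end{equation}

\subsection{PV virtual class on $\Aut(W)$-invariant states}
The variable $x_j$ is \emph{broad} at $\sigma_i$ if $\gamma_j(i)=1$.
The $\Aut(W)$-invariant states are spanned by elements $e(\rR_{\overline{\gamma}})$ attached to admissible decorations \cite[Definition 1.5]{Guere1}.
Such a decoration declares, at each marking, every other broad variable to be \emph{crossed}.
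For a Fermat or chain polynomial, $x_N$ is crossed wherever it is broad.
We set
\begin{equation*}
\cL_j^\rR := \cL_j\biggl(-\sum_{x_j \textrm{ crossed at } \sigma_i} \sigma_i\biggr), \qquad r_j := \mathrm{card}\left\lbrace i \mid x_j \textrm{ is crossed at } \sigma_i \right\rbrace.
\end{equation*}

Polishchuk and Vaintrob's construction \cite[Sections 4.1--4.2]{PV}, in the form given for these states in \cite[Section 2.4]{Guere1}, provides the following data.
First, we have resolutions $R^\bullet\pi_*\cL_j^\rR = [A_j \to B_j]$ by vector bundles.
We write $A := \bigoplus A_j$ and $B := \bigoplus B_j$, and we view the differential as a section $\beta$ of $\bigoplus A_j^\vee \otimes B_j$.
Second, we have a section
\begin{equation*}
\alpha = \alpha_{M_1}+\dotsb+\alpha_{M_N} \quad \textrm{of} \quad \Sym A^\vee \otimes B^\vee,
\end{equation*}
where the $B_j^\vee$-component of $\alpha_{M_k}$ extends, via Serre duality, the map $x \mapsto \partial_j M_k(x)$ on global sections.
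These data satisfy three properties.
\begin{enumerate}
\item[(a)] The $B_j^\vee$-component of $\alpha_{M_k}$ has the same multi-degree in $A_1^\vee,\dotsc,A_N^\vee$ as the monomial $\partial_j M_k$, and it is zero if $\partial_j M_k=0$.
\item[(b)] We have $\langle \alpha,\beta \rangle = 0$.
\item[(c)] In the total space of $A$, the set of common zeros of $\alpha$ and $\beta$ is the zero section.
\end{enumerate}
The two-periodic complex $T := \Sym A^\vee \otimes \Lambda^\bullet B^\vee$ with differential $\alpha \wedge \cdot + \iota_\beta$ then has coherent cohomology over $S$.
As in \cite{Guere1,Guere2}, the virtual class in the Chow ring is defined by
\begin{equation}\label{defvir}
\cvirPV(e(\rR_{\overline{\gamma}}))_{g,n} := \Ch\bigl(H^+(T)-H^-(T)\bigr) \, \frac{\Td(B)}{\Td(A)} \in A^*(S).
\end{equation}


\section{The virtual class and the Hodge bundle}\label{section2}

\subsection{Statement}
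We make the hypotheses of \cite[Section 2.1]{Guere2}:
\begin{equation}\label{hyp}
m := d/w_N \in \ZZ, \qquad \gamma_N(i)^m=1 \textrm{ for all } i, \qquad x_N \textrm{ is crossed wherever it is broad.}
\end{equation}
They are a restriction only for loop polynomials. We set
\begin{equation*}
\Theta := \cL_N^{\otimes m} \otimes \omega_{\log}^{-1}, \qquad \EE := \pi_*\omega, \qquad \EE_\Theta := \pi_*(\omega \otimes \Theta).
\end{equation*}
For Fermat and chain polynomials, we simply have $\Theta=\cO$ and $\EE_\Theta=\EE$.
In general, $\Theta$ is torsion by \eqref{torsion} and $\EE_\Theta$ is a direct summand of the Hodge bundle of the associated cyclic \'etale cover of $\cC$.
It is thus a vector bundle whose formation commutes with base change.
Its rank is $g$ on the components of $S$ where $\Theta$ is trivial on the fibers of $\pi$, and $g-1$ on the others.

\begin{thm}\label{main}
Let $W$ be a Fermat, chain, or loop polynomial, let $G$ be an admissible group, and assume \eqref{hyp}.
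Set $t_1=t$, $t_{j+1}=t_j^{-a_j}$ for $j<N$, and $t_{N+1}=t_N^{-m}$.
In every genus, the following limits exist in $A^*(S)$ and we have
\begin{equation}\label{formula}
\begin{split}
\ctop(\EE_\Theta^\vee) ~ \cvirPV(e(\rR_{\overline{\gamma}}))_{g,n} & = \lim_{t \to 1} \prod_{j=1}^N \fc_{t_j}(-R^\bullet\pi_*\cL_j^\rR) \cdot \fc_{t_{N+1}}(\EE_\Theta^\vee) \\
& = \lim_{t \to 1} \prod_{j=1}^N (1-t_j)^{r_j} \fc_{t_j}(-R^\bullet\pi_*\cL_j) \cdot \fc_{t_{N+1}}(\EE_\Theta^\vee).
\end{split}
\end{equation}
The same equalities hold with $\EE$ in place of $\EE_\Theta$ on every component where $\Theta$ is trivial on the fibers, hence on all of $S$ if $W$ is a Fermat or chain polynomial or if $G=\langle \grj \rangle$.
They also hold with $\EE$ on all of $S$ if $g \leq 1$.
\end{thm}

\subsection{Graded two-periodic complex and proof of the theorem}\label{sectionproof}
Write $t_j=t^{k_j}$.
We place $A_j^\vee$ and $B_j^\vee$ in degree $k_j$, and $\EE_\Theta$ in degree $k_{N+1}$.
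Then $\beta$ has degree zero, and so have $\alpha_{M_1},\dotsc,\alpha_{M_{N-1}}$ by (a).
Let $-e$ be the degree of $\alpha_{M_N}$, that is, of $M_N$ when $x_j$ has degree $k_j$.
It is non-zero, since $(k_1,\dotsc,k_N)$ is not in the kernel of the matrix of exponents.
We adjoin a variable $s$ of degree $e$ and set
\begin{equation*}
R := (\Sym A^\vee)[s], \qquad \alpha_s := \alpha_{M_1}+\dotsb+\alpha_{M_{N-1}}+s\,\alpha_{M_N}, \qquad J := R/(\alpha_s,\beta).
\end{equation*}
The section $\alpha_s$ has degree zero, and separating the degrees in (b) gives $\langle \alpha_s,\beta \rangle=0$.
Note that $\cO_S[s]=R/(A^\vee)$ is a quotient of $J$.

We use two standard facts. The second one is the argument behind the rationality of Hilbert series.

\begin{lem}\label{koszul}
Let $R'$ be $R$ or $J$, let $F$ be an $R'$-module, and let $V$ be a graded vector bundle.
Let $u$ and $v$ be degree-zero sections of $R' \otimes V$ and $R' \otimes V^\vee$ with $\langle u,v \rangle=0$.
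The cohomology $H^\pm$ of the two-periodic complex $(F \otimes \Lambda^\bullet V, \, u \wedge \cdot + \iota_v)$ is killed by the ideal $(u,v)$, and
\begin{equation*}
[H^+]-[H^-] = \Lambda_{-1}V \cdot [F] \quad \textrm{in } \GG(R').
\end{equation*}
\end{lem}

\begin{proof}
For local sections $\phi$ of $V^\vee$ and $w$ of $V$, the anticommutators of the differential with $\iota_\phi$ and with $w \wedge \cdot$ are $\langle u,\phi \rangle$ and $\langle w,v \rangle$. Hence these functions act by zero on cohomology.
The class of the even (resp.~odd) term of the complex is $[H^+]$ (resp.~$[H^-]$) plus the classes of the images of the two differentials, and these cancel in the difference.
\end{proof}

\begin{lem}\label{hilbert}
If a $J$-module $F$ is killed by a power of the ideal $(A^\vee)$, then $[F]$ lies in $K^0(S)[t^{\pm 1}] \cdot \bigl[\cO_S[s]\bigr] \subset \GG(J)$.
\end{lem}

\begin{proof}
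Filtering by the powers of $(A^\vee)$, we can assume that $F=\bigoplus F_k$ is an $\cO_S[s]$-module. Up to reversing the grading, we have $e>0$.
Each $F_k$ is then coherent, and is zero for $k \ll 0$.
The statement holds for the modules $F_k[s]$, by resolving $F_k$ by vector bundles.
The kernel and the cokernel of $s$ on $F$ are coherent, hence live in finitely many degrees, so that $F_{\geq l} = (F_l \oplus \dotsb \oplus F_{l+e-1})[s]$ for large $l$.
Finally, $F/F_{\geq l}$ is a finite extension of modules $F_k$ with $s$ acting by zero, and such a module is the cokernel of the injective map $s$ on $F_k[s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathbf{T}$ be the complex $R \otimes \Lambda^\bullet B^\vee$ with differential $\alpha_s \wedge \cdot + \iota_\beta$.
By Lemma \ref{koszul}, its cohomology consists of $J$-modules, and we set
\begin{equation*}
\xi := [H^+(\mathbf{T})]-[H^-(\mathbf{T})] \in \GG(J).
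\end{equation*}

\medskip
\noindent
\emph{Step 1: the identity.}
Over $\Spec J$, the tautological section $x_N$ of $A_N$ lies in the kernel of $A_N \to B_N$.
As $R^\bullet\pi_*$ commutes with base change, it is a section of $\cL_N^\rR$ on the pulled-back curve.
Viewed in $\cL_N$, it vanishes along every marking, because there either $x_N$ is crossed or the isotropy acts non-trivially on $\cL_N$.
Its $m$-th power is therefore a section of $\omega \otimes \Theta$, that is, a section
\begin{equation*}
\eta := x_N^m \quad \textrm{of} \quad J \otimes \EE_\Theta.
\end{equation*}
Its degree is $mk_N+k_{N+1}=0$.

Let $(x,s)$ be a closed point of $\Spec J$ where $\eta$ vanishes.
The curve is reduced, so $x_N=0$.
Since $x_N^2$ divides $M_N$, property (a) gives $\alpha_{M_N}(x)=0$.
Thus $\alpha(x)=\alpha_s(x)=0$, and $x=0$ by (c).
By the Nullstellensatz, the ideal $(\eta)$ of $J$ contains a power of $(A^\vee)$.

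Now apply Lemma \ref{koszul} over $J$ to $F=H^\pm(\mathbf{T})$, $V=\EE_\Theta$, and $(u,v)=(\eta,0)$.
The resulting cohomology modules are killed by $(\eta)$, so Lemma \ref{hilbert} provides $P(t) \in K^0(S)[t^{\pm 1}]$ such that
\begin{equation}\label{key}
\Lambda_{-1}\EE_\Theta \cdot \xi = P(t) \cdot \bigl[\cO_S[s]\bigr] \quad \textrm{in } \GG(J).
\end{equation}

\medskip
\noindent
\emph{Step 2: evaluation at $s=1$.}
Since $e \neq 0$, multiplication by $s-1$ is injective on every graded module, so that the functor $F \mapsto F/(s-1)F$ is exact.
It sends $\mathbf{T}$ to $T$, hence $H^\pm(\mathbf{T})$ to $H^\pm(T)$, and it sends $\cO_S[s]$ to $\cO_S$.
By (c), the algebra $J/(s-1)$ is finite over $\cO_S$, so we obtain a map $\GG(J) \to K^0(S)$, under which $t$ becomes $1$.
It turns \eqref{key} into
\begin{equation}\label{evalone}
P(1) = (\Lambda_{-1}\EE_\Theta)|_{t=1} \cdot \bigl(H^+(T)-H^-(T)\bigr).
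\end{equation}

\medskip
\noindent
\emph{Step 3: evaluation at the origin.}
In $\GG(R)$, we have $\xi=\Lambda_{-1}B^\vee \cdot [R]$ by Lemma \ref{koszul}, and $\bigl[\cO_S[s]\bigr]=\Lambda_{-1}A^\vee \cdot [R]$ by the Koszul resolution.
The module $\cO_S=R/(A^\vee,s)$ also has a finite Koszul resolution, so that
\begin{equation*}
[F] \longmapsto \sum_q (-1)^q \bigl[\Tor_q^R(F,\cO_S)\bigr]
\end{equation*}
is a $K^0(S)[t^{\pm 1}]$-linear map $\GG(R) \to K^0(S)[t^{\pm 1}]$ sending $[R]$ to $1$.
It turns \eqref{key} into
\begin{equation}\label{evalzero}
\Lambda_{-1}\EE_\Theta \cdot \Lambda_{-1}B^\vee = P(t) \cdot \Lambda_{-1}A^\vee.
\end{equation}

\medskip
\noindent
\emph{Step 4: Chern characters.}
By Lemma \ref{lemct} and \eqref{evalzero}, we have
\begin{equation*}
\prod_{j=1}^N \frac{\fc_{t_j}(B_j)}{\fc_{t_j}(A_j)} \cdot \fc_{t_{N+1}}(\EE_\Theta^\vee) = \Ch(P(t)) \, \Td(\EE_\Theta^\vee) \, \frac{\Td(B)}{\Td(A)}.
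\end{equation*}
The right-hand side is a Laurent polynomial in $t$.
By \eqref{evalone}, Lemma \ref{lemct}, and \eqref{defvir}, its value at $t=1$ is $\ctop(\EE_\Theta^\vee) \, \cvirPV(e(\rR_{\overline{\gamma}}))_{g,n}$.
This is the first equality of \eqref{formula}.

The difference $R^\bullet\pi_*\cL_j - R^\bullet\pi_*\cL_j^\rR$ is the sum of the $r_j$ line bundles $\pi_*(\cL_j|_{\sigma_i})$ at the markings where $x_j$ is crossed.
They are torsion by \eqref{torsion}, as $\omega_{\log}|_{\sigma_i}$ is trivial.
Each of them thus contributes a factor $1-t_j$, which gives the second equality.

If $\Theta$ is trivial on the fibers, then $\EE_\Theta$ is the tensor product of $\EE$ with a torsion line bundle, and has the same Chern classes.
Otherwise $\EE_\Theta$ has rank $g-1$, which is impossible for $g=0$. For $g=1$ it is zero, and we multiply \eqref{formula} by $\ctop(\EE^\vee)=\lim_{t \to 1}\fc_{t_{N+1}}(\EE^\vee)$.
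\end{proof}

\begin{rem}\label{aone}
The condition $x_N^2 \mid M_N$ fails only for a loop with $a_N=1$, and it was used only in Step 1, to deduce $x=0$ from $x_N=0$.
This implication remains true.
If $s \neq 0$, the $\CC^*$-action given by the grading moves the point to $s=1$, where (c) applies.
If $s=0$ and $j<N$ is the largest index with $x_j \neq 0$, then the $B_{j+1}^\vee$-component of $\alpha_s(x)$ is $x_j^{a_j} \neq 0$, a contradiction.
\end{rem}

\subsection{Some remarks}
The proof is complete. It remains to show that the two differences between Theorem \ref{main} and the statement of \cite[Section 2.1]{Guere2} are necessary.

\begin{exa}[The exponents $r_j$]
Take a chain polynomial with $N=2$, genus zero, and three markings with monodromies $(\grj,1,1)$.
The moduli space has dimension zero, each $R^\bullet\pi_*\cL_j$ has rank one, and $(r_1,r_2)=(0,2)$.
Both lines of \eqref{formula} equal $\lim_{t \to 1} (1-t^{-a_1})/(1-t)=-a_1$.
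Counting all broad markings would give $(r_1,r_2)=(2,2)$, and the second line would be zero.
\end{exa}

\begin{exa}[The twist by $\Theta$]
Take
\begin{equation*}
W=x_1^3x_2+x_2^3x_1, \qquad G=\Aut(W), \qquad g=n=2, \qquad \gamma(1)=\gamma(2)=\grj^2.
\end{equation*}
Conditions \eqref{hyp} hold with $m=4$, and we have $(k_1,k_2,k_3)=(1,-3,12)$ and $e=8$.
The line bundle $\Theta \simeq \cL_2 \otimes \cL_1^{-1}$ is a square root of $\cO$.
Let $S'$ be the union of the components where it is non-trivial on the fibers.
We claim that \eqref{formula} with $\EE$ in place of $\EE_\Theta$ is false on $S'$.
We write $\Phi(t) := \prod_j \fc_{t_j}(-R^\bullet\pi_*\cL_j)$ and $\lambda_k := c_k(\EE)$.

\emph{Reduction to a surface.}
On $S'$, the bundle $\EE_\Theta$ is a line bundle; let $\nu$ be its first Chern class.
We apply Chiodo's formula \cite[Theorem 1.1.1]{Chiodo1} to $R^\bullet\pi_*\Theta=-\EE_\Theta^\vee$.
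In degree two, its coefficients are multiples of $B_3(0)=B_3(1/2)=0$, so $\nu^2=0$.
In degree one, it shows that $\nu-\lambda_1$ is supported on curves with a node where $\Theta$ has non-trivial monodromy.
Such a node is non-separating, so that $\lambda_2$ vanishes on this locus and $\nu\lambda_2=\lambda_1\lambda_2$.

Multiplying \eqref{formula} by $\nu$, we get $(1-t^{12})\,\nu\,\Phi(t) \to 0$, so $\nu\,\Phi(t)$ has no pole at $t=1$.
The untwisted formula, multiplied by $\nu$, would then give $\lambda_1\lambda_2\,(\Phi(t)-\cvirPV) \to 0$.
Now $\lambda_1\lambda_2$ is a zero-cycle of non-zero degree on $\overline{\cM}_2$, see \cite{Mumford}.
On the fiber $\Sigma$ of $S'$ over a general curve $C \in \overline{\cM}_2$, we would therefore have
\begin{equation}\label{false}
\lim_{t \to 1} \int_\Sigma \bigl(\Phi(t)-\cvirPV\bigr) = 0.
\end{equation}

\emph{Computation on the surface.}
We restrict $A$, $B$, $\alpha$, and $\beta$ to $\Sigma$, which is compatible with \eqref{defvir}, and we form $R$, $J$, $\mathbf{T}$, and $\xi$ over $\Sigma$.
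The line bundles $L_j$ induced by $\cL_j$ on $C$ have degree zero, with $L_2^{\otimes 4} \simeq \omega_C \otimes \Theta(-\sigma_1-\sigma_2)$ and $L_1 \simeq L_2 \otimes \Theta$, and rational tails carry no sections.
Since $h^0(\omega_C \otimes \Theta)=1$, the points $p \in \Sigma$ where $\cL_2$ has a non-zero section form a finite non-empty set.
At these points, $L_2$ is trivial, $h^0(\cL_1)=0$, and $h^1(\cL_1)=1$.
By Step 1, $\Spec J$ is the union of $\{x=0\}$ and of the lines
\begin{equation*}
\ell_p := \left\lbrace s=0, ~ x_1=0, ~ x_2 \in H^0(\cC_p,\cL_2) \right\rbrace.
\end{equation*}

Near a general point of $\ell_p$, the section $\beta$ takes values in the corank-one subbundle $A_1 \oplus B_2$ of $B$.
Its zero locus $Y \subset \Spec R$ has dimension two, so that it is a regular section of this subbundle.
Taking first the cohomology of $\iota_\beta$, we see that $H^\pm(\mathbf{T})$ are there the kernel and the cokernel of $sx_2^3 \colon \cO_Y \to \cO_Y$.
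At the generic point of $\ell_p$, the module $H^+(\mathbf{T})$ is thus zero and $H^-(\mathbf{T})$ has positive length.
By d\'evissage and Lemma \ref{hilbert}, we get
\begin{equation*}
\xi = Q(t) \cdot \bigl[\cO_\Sigma[s]\bigr] - \sum_p n_p(t) \, [\cO_{\ell_p}]
\end{equation*}
for Laurent polynomials $Q$ and $n_p$ with $n_p(1)>0$.
Here and below we omit twists by representations of the isotropy group of $p$, of which the Chern character only sees the rank.

The evaluation of Step 2 kills $\cO_{\ell_p}$, hence $Q(1)=H^+(T)-H^-(T)$.
Multiplication by $x_2$ and by $s$ gives $(1-t^{-3})[\cO_{\ell_p}]=[\cO_p]=(1-t^8)\bigl[\cO_p[s]\bigr]$.
The evaluation of Step 3 then yields
\begin{equation*}
\Phi(t) = \Ch(Q(t)) \, \frac{\Td(B)}{\Td(A)} - \frac{1-t^8}{1-t^{-3}} \sum_p n_p(t) \, [p].
\end{equation*}
Therefore $\Phi(t)-\cvirPV$ tends to $\frac{8}{3}\sum_p n_p(1)[p]$ on $\Sigma$.
This cycle has positive degree, contradicting \eqref{false}.
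\end{exa}


\end{document}
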